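\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title[Polar manifolds that are not quotients of symmetric spaces]{Nonnegatively curved polar manifolds\texorpdfstring{\\}{ }that are not quotients of symmetric spaces}
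\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct polar actions of cohomogeneity two on closed simply connected
manifolds of nonnegative sectional curvature which are not quotients of
isometric actions on symmetric spaces. Their orbit space is a flat triangle
of the irreducible affine type $\widetilde C_2$. This disproves the
conjecture that every irreducible nonnegatively curved polar manifold is such
a quotient. The smallest example is an action of $\Sp(2)^3$ in dimension
$26$. Infinitely many of the examples are not even homotopy equivalent to the
base of a fiber bundle with homogeneous total space. The manifolds arise by
changing one sign in the equations of a quaternionic Stiefel manifold. This
preserves the section and is compatible with nonnegative curvature, but it
alters a Steenrod operation in a way that no Lie group allows.
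\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group $G$ act by isometries on a complete Riemannian
manifold $M$. A \emph{section} is a complete connected immersed submanifold
that meets all orbits and is perpendicular to them wherever it meets them.
Actions which have a section are called \emph{polar}, and \emph{hyperpolar}
if the section is flat. The classical examples are the isotropy
representations of symmetric spaces and the Hermann actions, in which two
symmetric subgroups of a compact Lie group act on it from the left and from
the right. A central problem of the subject is to find geometric hypotheses
under which all polar actions come from symmetric spaces.

Some hypothesis is needed. Grove and Ziller \cite{GZ12} showed that polar
manifolds can be assembled from a chamber and a compatible system of isotropy
groups. Wiesendorf \cite{Wie26} has recently used this freedom to produce
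sections that intersect themselves in simply connected manifolds. Under
curvature assumptions, on the other hand, there are strong rigidity theorems.
Polar representations are orbit equivalent to isotropy representations of
symmetric spaces \cite{Dad85}. Indecomposable hyperpolar actions of
cohomogeneity at least two on symmetric spaces of compact type are orbit
equivalent to Hermann actions \cite{Kol17}. Fang, Grove and Thorbergsson
\cite{FGT17} proved that a polar action of cohomogeneity at least two on a
closed simply connected manifold of positive curvature is equivariantly
diffeomorphic to a polar action on a symmetric space of rank one.

The next case is that of nonnegative curvature; compare
\cite[Lecture~1]{Gor22}. Here one has to allow quotients. Let $\widehat G$ be
a closed group of isometries of a connected Riemannian manifold $N$. We call
the $G$-manifold $M$ a \emph{quotient} of this action if there are a closed
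normal subgroup $L\subset\widehat G$ acting freely on $N$ and a
diffeomorphism $N/L\to M$ under which $\widehat G$ and $G$ induce the same
group of transformations of $M$. Polarity and nonnegative curvature both pass
from $N$ to $N/L$. The program of Fang, Grove and Thorbergsson has led to the
following expectation; see \cite{FGT17,FG16} and the survey \cite{Gro17}.

\begin{conjecture}
An irreducible polar action on a closed simply connected manifold of
nonnegative sectional curvature is a quotient of a polar action on a
symmetric space.
\end{conjecture}

Irreducibility is a condition on the orbit space, which rules out products
and is understood to include cohomogeneity at least two. The basic case is
that of a Euclidean simplex of dimension at least two, that is, the chamber
of an irreducible affine Weyl group. The possible chambers in nonnegative
curvature were described by Fang and Grove \cite{FG16}, and polar manifolds
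of dimension at most five were classified by Gozzi \cite{Goz15}. In the
converse direction, Grove and Ziller ask in the introduction of \cite{GZ12}
whether hyperpolar manifolds carry metrics of nonnegative curvature, possibly
under restrictions on the codimensions of the singular orbits.

We show that the conjecture is false, already for a Euclidean triangle. Write
$\HH^{p\times2}$ for the quaternionic matrices with $p$ rows and two columns,
and put
\begin{equation}\label{eq:M}
 M_{p,q}=\bigl\{(x,y)\in\HH^{p\times2}\oplus\HH^{q\times2}\bigm|
 |x|^2+|y|^2=1,\ \ x^*x-y^*y\in\R\cdot I\bigr\}.
\end{equation}
The group $G=\Sp(p)\times\Sp(q)\times\Sp(2)$ acts on this set by
\[
 (A,B,C)\cdot(x,y)=(AxC^{-1},ByC^{-1}).
\]

\begin{theorem}\label{thm:main}
For $p,q\geq2$, the set $M_{p,q}$ is a closed simply connected manifold of
dimension $8(p+q)-6$, and it has a $G$-invariant metric such that:
\begin{enumerate}
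\item the sectional curvature is nonnegative;
\item the action is polar, the section is an embedded flat $2$-torus, and the
orbit space is a flat triangle with angles $\pi/2$, $\pi/4$, $\pi/4$;
\item the action is not a quotient of any isometric action, polar or not, on
a homogeneous Riemannian manifold.
\end{enumerate}
In particular, it is an irreducible nonnegatively curved polar action that is
not a quotient of a polar action on a symmetric space.
\end{theorem}

One might hope to repair the conjecture by weakening the notion of a
quotient, for instance by giving up equivariance or by allowing Riemannian
submersions that do not come from group actions. The next theorem excludes
this.

\begin{theorem}\label{thm:top}
Let $p,q\geq1$, and suppose that $3$ divides $p+q$ but does not divide $p$.
Then no manifold homotopy equivalent to $M_{p,q}$ is the base of a smooth
fiber bundle whose total space is a connected Lie group, a homogeneous space
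of such a group, or a biquotient.
\end{theorem}

The first case covered by both theorems is $M_{2,4}$, of dimension $42$.
Totaro \cite{Tot02} found nonnegatively curved manifolds that are not
homotopy equivalent to biquotients. Theorem~\ref{thm:top} makes no assumption
on the fibers or on the structure group, and its proof does not use the
classification of biquotients. Our counterexamples have cohomogeneity two,
and we do not address the conjecture in higher cohomogeneity.

The manifolds $M_{p,q}$ themselves are not new. They are focal submanifolds
of the isoparametric hypersurfaces that Ferus, Karcher and M\"unzner
\cite{FKM81} associate with indefinite Clifford systems of five elements.
Their topology was studied by Wang \cite{Wan88}, and the curvature of the
induced metric by Qian, Tang and Yan \cite{QTY23}. If the minus sign in
\eqref{eq:M} is replaced by a plus sign, one obtains the Stiefel manifold of
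$2$-frames in $\HH^{p+q}$, with a quotient of a Hermann action. We shall see
that the two actions have the same orbit space and the same multiplicities.
Our metric is a Cheeger deformation \cite{Che73} of the induced metric along
the factor $\Sp(2)$. The sign is detected by the first reduced power at the
prime $3$, which depends on $p-q$ for $M_{p,q}$ and on $p+q$ for the Stiefel
manifold. Part~(3) of Theorem~\ref{thm:main} follows by applying
Theorem~\ref{thm:top} to a fixed point set.

\section{The manifolds and their metric}\label{sec:metric}

Throughout this section $p,q\geq1$ and $k=p+q\geq3$. We write $M=M_{p,q}$.

\subsection{Six quadrics}
Let $V=\HH^{p\times2}\oplus\HH^{q\times2}$, with the real inner product
\[
 \langle(x,y),(x',y')\rangle=\re\tr(x^*x'+y^*y').
\]
Let $\cS$ be the five-dimensional space of traceless Hermitian quaternionic
$2\times2$ matrices, with the inner product
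$\langle a,b\rangle=\frac12\re\tr(ab)$. Every $a\in\cS$ satisfies
$a^2=|a|^2I$. The endomorphisms
\[
 P_a\colon V\longrightarrow V,\qquad P_a(x,y)=(xa,-ya),
\]
are therefore symmetric and satisfy the Clifford relations
\begin{equation}\label{eq:clifford}
 P_aP_b+P_bP_a=2\langle a,b\rangle\,\mathrm{id}.
\end{equation}
Define a symmetric bilinear map $\mu\colon V\times V\to\cS$ by
$\langle\mu(z,z'),a\rangle=\langle P_az,z'\rangle$. For $z=(x,y)$ we have
$\langle P_az,z\rangle=\re\tr\bigl(a(x^*x-y^*y)\bigr)$. Since the Hermitian
matrices orthogonal to $\cS$ are the real multiples of $I$, it follows that
\[
 M=\{z\in V\mid |z|=1,\ \mu(z,z)=0\}.
\]
Fix an orthonormal basis $a_0,\dots,a_4$ of $\cS$ and put $P_i=P_{a_i}$. At a
point $z\in M$, the gradients of the six defining quadrics are twice the
vectors
\begin{equation}\label{eq:normal}
 z,\ P_0z,\ \dots,\ P_4z,
\end{equation}
which are orthonormal by \eqref{eq:clifford}. Thus $M$ is a closed
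submanifold of $V$ of dimension $8k-6$.

The eigenspaces $E_\pm$ of the involution $P_0$ are interchanged by
$P_1,\dots,P_4$, so both have dimension $4k$. A vector $z=z_++z_-$ with
$z_\pm\in E_\pm$ lies in $M$ precisely when $|z_+|^2=|z_-|^2=\frac12$ and
$z_-$ is perpendicular to the four mutually orthogonal vectors
$P_1z_+,\dots,P_4z_+$. Hence
\begin{equation}\label{eq:rho}
 \rho\colon M\longrightarrow S^{4k-1}\subset E_+,\qquad
 \rho(z)=\frac{z+P_0z}{\sqrt2},
\end{equation}
is a sphere bundle with fiber $S^{4k-5}$. In particular, $M$ is connected and
simply connected.

\subsection{The induced metric}
Let $g$ be the metric induced from $V$. It has planes of negative curvature
in general. The following lemma bounds their curvature in terms of the
operators $P_aP_b$, which will turn out to generate the action of $\Sp(2)$.

\begin{lemma}\label{lem:gauss}
Every tangent plane of $M$ has a $g$-orthonormal basis $X,Y$ for which there
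are orthonormal $a,b\in\cS$ with
\[
 \sec_g(X,Y)\geq-\langle P_aP_bX,Y\rangle^2.
\]
\end{lemma}

\begin{proof}
For an orthonormal basis $X,Y$ of the plane, put
\[
 d=\tfrac12\bigl(\mu(X,X)-\mu(Y,Y)\bigr),\qquad c=\mu(X,Y).
\]
The Gauss equation for the normal frame \eqref{eq:normal} gives
\begin{align*}
 \sec_g(X,Y)&=1+\langle\mu(X,X),\mu(Y,Y)\rangle-|c|^2\\
 &=1+\tfrac14|\mu(X,X)+\mu(Y,Y)|^2-|d|^2-|c|^2.
\end{align*}
Rotating the basis through the angle $\pi/4$ replaces $(d,c)$ by $(c,-d)$.
By continuity we may thus choose the basis so that $\langle d,c\rangle=0$.
Then $d=ra$ and $c=sb$ with orthonormal $a,b\in\cS$ and $r,s\geq0$. Since
$P_a$ and $P_b$ are orthogonal maps, we have $r,s\leq1$. Put
$w=\langle P_aP_bX,Y\rangle$. It remains to show that
\begin{equation}\label{eq:rs}
 r^2+s^2-1\leq w^2.
\end{equation}

Consider the symmetric involutions of $V\oplus V$ given by
\[
 T_1(z,z')=(P_az,-P_az'),\qquad T_2(z,z')=(P_bz',P_bz).
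\]
As $P_a$ and $P_b$ anticommute, both $T_1T_2$ and $T_2T_1$ send $(z,z')$ to
$(P_aP_bz',-P_aP_bz)$. Thus $T_1$ and $T_2$ commute, and $(1-T_1)(1-T_2)$ is
positive semidefinite. Evaluating on $\psi=(X,Y)$, and using that $P_aP_b$ is
skew-symmetric, we obtain
\[
 0\leq\tfrac12\langle(1-T_1)(1-T_2)\psi,\psi\rangle=1-r-s-w.
\]
If $r+s\leq1$, then \eqref{eq:rs} is obvious. Otherwise $-w\geq r+s-1>0$, and
\[
 w^2\geq(r+s-1)^2=r^2+s^2-1+2(1-r)(1-s)\geq r^2+s^2-1.\qedhere
\]
\end{proof}

\subsection{An invariant metric of nonnegative curvature}
Let $K=\Sp(2)$ be the last factor of $G$, equipped with the bi-invariant
metric
\[
 Q(\xi,\eta)=\tfrac14\re\tr(\xi^*\eta).
\]
The group $K$ acts freely and isometrically on the Riemannian product
$(M,g)\times(K,Q)$ by $C\cdot(z,D)=(C\cdot z,CD)$. Its orbits are the fibers
of
\begin{equation}\label{eq:cheeger}
 M\times K\longrightarrow M,\qquad (z,D)\longmapsto D^{-1}\cdot z.
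\end{equation}
We define $g'$ to be the metric on $M$ for which \eqref{eq:cheeger} is a
Riemannian submersion. This map is $G$-equivariant if $\Sp(p)\times\Sp(q)$
acts on the first factor of $M\times K$ and $K$ acts by right translations on
the second. Hence $g'$ is $G$-invariant.

If $X\in T_zM$ is $g$-perpendicular to the $K$-orbit, then $(X,0)$ is a
horizontal vector at $(z,I)$. Since $(Y,0)$ projects to $Y$ for every
$Y\in T_zM$, we get
\begin{equation}\label{eq:unchanged}
 g'(X,Y)=g(X,Y)\qquad\text{for all }Y\in T_zM.
\end{equation}

We now estimate the curvature of $g'$. Take a plane in $T_zM$ and lift it
horizontally to $(z,I)$. No nonzero horizontal vector is tangent to the
factor $K$, so the lift projects isomorphically onto a plane in $T_zM$. We
apply Lemma~\ref{lem:gauss} to the latter plane. This gives a basis
\[
 \widehat X=(X,\xi),\qquad\widehat Y=(Y,\eta)
\]
of the lift and orthonormal $a,b\in\cS$ such that $X,Y$ are $g$-orthonormal
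and $\sec_g(X,Y)\geq-w^2$, where $w=\langle P_aP_bX,Y\rangle$.

The matrix $\zeta=ab=-ba$ is skew-Hermitian with $\zeta^*\zeta=I$. It
therefore lies in the Lie algebra of $K$, and $Q(\zeta,\zeta)=\frac12$. Its
action field on $V$ is
\[
 (x,y)\longmapsto(-x\zeta,-y\zeta)=(xba,yba)=P_aP_b(x,y),
\]
which has length one along $M$. Let $\widehat\zeta$ be the corresponding
vertical Killing field on $M\times K$. Its second component is the
right-invariant field determined by $\zeta$. Thus
\[
 |\widehat\zeta|^2=\tfrac32,\qquad
 \langle\nabla_{\widehat X}\widehat\zeta,\widehat Y\rangle=w+\tau,
 \qquad\text{where }\ |\tau|=\tfrac12\bigl|Q([\xi,\eta],\zeta)\bigr|.
\]
The O'Neill tensor $\mathcal A$ of \eqref{eq:cheeger} satisfies
$\langle\mathcal A_{\widehat X}\widehat Y,\widehat\zeta\rangle
=-\langle\nabla_{\widehat X}\widehat\zeta,\widehat Y\rangle$. Two
applications of the Cauchy--Schwarz inequality now give
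\[
 3|\mathcal A_{\widehat X}\widehat Y|^2\geq2(w+\tau)^2
 \qquad\text{and}\qquad
 \tfrac14|[\xi,\eta]|_Q^2\geq2\tau^2.
\]
By O'Neill's formula, the $g'$-curvature of the given plane, multiplied by
$|\widehat X\wedge\widehat Y|^2$, equals
\[
 \sec_g(X,Y)+\tfrac14|[\xi,\eta]|_Q^2+3|\mathcal A_{\widehat X}\widehat Y|^2
 \geq-w^2+2\tau^2+2(w+\tau)^2=(w+2\tau)^2.
\]
Hence $g'$ has nonnegative sectional curvature. This proves part~(1) of
Theorem~\ref{thm:main}.

\section{The section and the orbit types}\label{sec:section}

In this section $p,q\geq2$. We write $\diag(s,t)$ for the matrix with two
columns whose entries in the positions $(1,1)$ and $(2,2)$ are $s$ and $t$,
and whose other entries vanish. For $u,v\in\R/2\pi\Z$ put
\begin{equation}\label{eq:section}
 z(u,v)=\frac1{\sqrt2}\bigl(\diag(\sin u,\sin v),\ \diag(\cos v,\cos u)\bigr).
\end{equation}
This is a unit vector, and its components satisfy
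$x^*x-y^*y=\frac12(\sin^2u+\sin^2v-1)I$. So \eqref{eq:section} parametrizes
an embedded torus $\Sigma\subset M$. The metric $g$ restricts on it to the
flat metric $\frac12(du^2+dv^2)$.

We claim that every orbit contains exactly one point $z(u,v)$ with $(u,v)$ in
the triangle
\[
 \Delta=\{(u,v)\mid0\leq u\leq v\leq\pi/2\}.
\]
Let $(x,y)\in M$. The Hermitian matrices $x^*x$ and $y^*y$ differ by a real
multiple of $I$, so one element of $\Sp(2)$ diagonalizes both. The columns of
$x$ are then orthogonal, and so are those of $y$. Using $\Sp(p)\times\Sp(q)$,
we arrive at $x=\diag(x_1,x_2)$ and $y=\diag(y_1,y_2)$ with nonnegative real
entries, and we may arrange that $x_1\leq x_2$. The equations \eqref{eq:M}
now read
\[
 x_1^2+y_2^2=x_2^2+y_1^2=\tfrac12.
\]
Hence $(x,y)=z(u,v)$ for some $(u,v)\in\Delta$. This point is unique because
the eigenvalues $\frac12\sin^2u$ and $\frac12\sin^2v$ of $x^*x$ are
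invariants of the action.

Skew-Hermitian matrices have purely imaginary diagonal entries. At a point of
$\Sigma$, the same is therefore true of both components of every action field
of $G$. Since the tangent vectors of $\Sigma$ are pairs of real diagonal
matrices, $\Sigma$ is $g$-perpendicular to the orbits. By
\eqref{eq:unchanged} it is also $g'$-perpendicular to them, and $g'$ agrees
with $g$ on $T\Sigma$. Thus $\Sigma$ is a flat section of $(M,g')$.

Elements of $\Sp(p)\times\Sp(q)$ change the signs of the four entries in
\eqref{eq:section} independently. Interchanging the first two rows and the
two columns of both matrices maps $z(u,v)$ to $z(v,u)$. The stabilizer of
$\Sigma$ in $G$ therefore induces the reflections in the three lines
\[
 u=0,\qquad u=v,\qquad v=\pi/2.
\]
These generate a group of isometries of $\Sigma$ with fundamental domain
$\Delta$. By the claim, its orbits are the intersections of the $G$-orbits
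with $\Sigma$. The orbit space of a polar action is isometric to the quotient
of a section by its stabilizer \cite[Section~1]{GZ12}, so $M/G$ is isometric
to the flat triangle $\Delta$. This is the chamber of the affine Weyl group
$\widetilde C_2$, and part~(2) of Theorem~\ref{thm:main} is proved.

For later comparison we record the isotropy groups. An element $(A,B,C)$
fixes a point $(x,y)\in\Sigma$ precisely when $C$ commutes with $x^*x$, the
matrix $A$ agrees with $C$ on the image of $x$, and $B$ agrees with $C$ on
the image of $y$. Here both images are regarded as subspaces of $\HH^2$. This
gives the following groups.
\[
\begin{array}{l|l}
 \text{stratum of }\Delta&\text{isotropy group}\\ \hline
 \text{interior}&\Sp(p-2)\times\Sp(q-2)\times\Sp(1)^2\\
 \text{side }u=0&\Sp(p-1)\times\Sp(q-2)\times\Sp(1)^2\\
 \text{side }u=v&\Sp(p-2)\times\Sp(q-2)\times\Sp(2)\\
 \text{side }v=\pi/2&\Sp(p-2)\times\Sp(q-1)\times\Sp(1)^2\\
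 \text{vertex }(0,0)&\Sp(p)\times\Sp(q-2)\times\Sp(2)\\
 \text{vertex }(\pi/2,\pi/2)&\Sp(p-2)\times\Sp(q)\times\Sp(2)\\
 \text{vertex }(0,\pi/2)&\Sp(p-1)\times\Sp(q-1)\times\Sp(1)^2
\end{array}
\]
All of them are connected. The multiplicities of the three sides, that is,
the dimensions of the spheres collapsed over them, are $4p-5$, $4$ and
$4q-5$.

\section{The obstruction to being a quotient}

We return to the assumptions $p,q\geq1$ and $k=p+q\geq3$. Cohomology has
coefficients in $\F_3$ unless stated otherwise, and
$\cP^1\colon H^j\to H^{j+4}$ denotes the first Steenrod reduced power. A
class is \emph{decomposable} if it is a sum of products of classes of
positive degree. We write $\iota$ for a generator of the top cohomology of a
sphere of odd dimension.

\subsection{A reduced power}
By the Gysin sequence of \eqref{eq:rho}, the cohomology of $M=M_{p,q}$ is an
exterior algebra on a class $\alpha$ of degree $4k-5$ and the class
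$\beta=\rho^*\iota$ of degree $4k-1$. The dependence of the homotopy type on
$p-q$ is known from \cite{Wan88}. We give a direct proof of the part that we
need.

\begin{lemma}\label{lem:power}
If $3$ does not divide $p-q$, then $\cP^1\alpha=\pm\beta$.
\end{lemma}

\begin{proof}
Let $S^4$ be the unit sphere of $\cS$, and let $e$ generate $H^4(S^4;\Z)$.
Denote by $\cE\to S^4$ the vector bundle of rank $4k$ whose fiber over $a$ is
the $(+1)$-eigenspace of $P_a$. The row vectors $h\in\HH^2$ with $ha=h$ form
a quaternionic line, and these lines identify $S^4$ with $\HH P^1$. If
$\lambda$ is the tautological bundle, then $\cE$ is the sum of $p$ copies of
$\lambda$ and $q$ copies of $\lambda^\perp$. Since $p_1(\lambda)=\pm2e$ and
$\lambda\oplus\lambda^\perp$ is trivial, the first Pontryagin class of $\cE$
is
\[
 p_1(\cE)=\pm2(p-q)e.
\]
The Thom class $\Theta$ of $\cE$ satisfies Wu's formula
$\cP^1\Theta=p_1(\cE)\Theta$; see \cite[\S19]{MS74}. For the disk and sphere
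bundles of $\cE$, the coboundary
$H^j(S\cE)\to H^{j+1}(D\cE,S\cE)$ is an isomorphism when $j>4$. Let
$\theta\in H^{4k-1}(S\cE)$ correspond to $\Theta$. Then $\theta$ restricts to
a generator on each fiber, and
\begin{equation}\label{eq:wu}
 \cP^1\theta=\pm2(p-q)\,e\,\theta.
\end{equation}

For $z\in M$ and $a\in S^4$, the unit vectors $z$ and $P_az$ are orthogonal.
We thus have a map over $S^4$,
\[
 \varphi\colon M\times S^4\longrightarrow S\cE,\qquad
 \varphi(z,a)=\Bigl(a,\frac{z+P_az}{\sqrt2}\Bigr).
\]
Its restriction to $M\times\{a_0\}$ is $\rho$. Hence
$\varphi^*\theta=\pm\beta\times1+m\,\alpha\times e$ for some $m\in\F_3$. For
degree reasons $\cP^1\beta=0$ and $\cP^1e=0$. Pulling back \eqref{eq:wu}, we
obtain
\[
 m\,(\cP^1\alpha)\times e=\pm2(p-q)\,\beta\times e.
\]
The right-hand side is nonzero, so $\cP^1\alpha$ is a nonzero multiple of
$\beta$.
\end{proof}

\subsection{Two lemmas on Lie groups}
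Let $U$ be a compact, connected, simply connected Lie group. We use two
theorems of Bott \cite{Bot56,Bot58} on its loop space: the group
$H_*(\Omega U;\Z)$ is free abelian and concentrated in even degrees, and with
the Pontryagin product it is a finitely generated commutative ring.

\begin{lemma}\label{lem:sphere}
Let $f\colon U\to S^{2n+1}$, $n\geq1$, be a map whose homotopy fiber $F$ has
finite-dimensional total homology with coefficients in $\F_3$. Then
$f^*\iota$ is not decomposable.
\end{lemma}

\begin{proof}
The ring $R=H_*(\Omega U;\F_3)$ is Noetherian. The Serre spectral sequence of
the principal fibration
\[
 \Omega U\longrightarrow\Omega S^{2n+1}\longrightarrow F
\]
is a spectral sequence of $R$-modules. As $\Omega U$ is connected, its
$E^2$-term is $H_*(F;\F_3)\otimes R$. This module is finitely generated and
occupies finitely many columns. Hence $H_*(\Omega S^{2n+1};\F_3)$ is a
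finitely generated $R$-module, where $R$ acts through $(\Omega f)_*$. Since
it is infinite-dimensional, $(\Omega f)_*$ must be nonzero in some positive
degree.

The integral cohomology of $\Omega S^{2n+1}$ has a basis of classes
$\gamma_j$ of degree $2nj$, $j\geq0$, with $\gamma_1^j=j!\,\gamma_j$. The
class $\gamma_1$ is the cohomology suspension of an integral generator of
$H^{2n+1}(S^{2n+1};\Z)$. By the previous paragraph, there is some $j\geq1$
for which $(\Omega f)^*\gamma_j$ is not divisible by $3$.

Suppose that $f^*\iota$ is decomposable. The cohomology suspension
annihilates decomposable classes, so $(\Omega f)^*\gamma_1$ vanishes modulo
$3$. Thus $(\Omega f)^*\gamma_1=3\delta$ for an integral class $\delta$, and
\[
 j!\,(\Omega f)^*\gamma_j=3^j\delta^j.
\]
The group $H^{2nj}(\Omega U;\Z)$ is free abelian, and $3^j$ does not divide
$j!$. It follows that $(\Omega f)^*\gamma_j$ is divisible by $3$, a
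contradiction.
\end{proof}

\begin{lemma}\label{lem:lie}
If $3$ divides $k$, then $\cP^1$ maps $H^{4k-5}(U)$ into the decomposable
classes.
\end{lemma}

\begin{proof}
By the Cartan formula, $\cP^1$ preserves decomposable classes. It therefore
suffices to consider a simple group $U$ and algebra generators of degree
$4k-5$. We use the known cohomology of the simple groups; see \cite{BS53} and
\cite[Chapter~VII]{MT91}.

The algebra $H^*(\SU(n))$ is exterior on classes $x_{2j-1}$, $2\leq j\leq n$,
with
\[
 \cP^1x_{2j-1}=(j-1)\,x_{2j+3},
\]
where $x_{2j+3}=0$ if $j+2>n$. For $2j-1=4k-5$ the coefficient is $2k-3$,
which is divisible by $3$. The algebras $H^*(\Sp(n))$ and $H^*(\Spin(2n+1))$
are generated by the pullbacks of such classes under the standard
representations. For $\Spin(2n)$ one needs a further generator, which is
pulled back from $S^{2n-1}$ and is thus annihilated by $\cP^1$. This settles
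the classical groups.

For the exceptional groups, the generators of odd degree have the following
degrees.
\[
\begin{array}{c|l}
 G_2&3,\ 11\\
 F_4&3,\ 7,\ 11,\ 15\\
 E_6&3,\ 7,\ 9,\ 11,\ 15,\ 17\\
 E_7&3,\ 7,\ 11,\ 15,\ 19,\ 27,\ 35\\
 E_8&3,\ 7,\ 15,\ 19,\ 27,\ 35,\ 39,\ 47
\end{array}
\]
For $k=6,9,12$, the pair $(4k-5,4k-1)$ is $(19,23)$, $(31,35)$, $(43,47)$,
and no row contains both members of one of these pairs. For $k\geq15$ there
is no generator of degree $4k-5$. Finally, let $k=3$. Where a generator of
degree $7$ occurs, it can be taken to be $\cP^1x_3$, with $x_3$ the generator
of degree $3$. Then $\cP^1\cP^1x_3=2\cP^2x_3=0$, since $\cP^2$ vanishes on
classes of degree less than $4$.
\end{proof}

\subsection{Fiber bundles}
We now prove Theorem~\ref{thm:top}. Its hypotheses say that $3$ divides $k$
and does not divide $p-q$. Suppose that $N\to M'$ is a smooth fiber bundle,
where $M'$ is homotopy equivalent to $M$ and $N$ is one of the spaces listed
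in the theorem. In each case $N$ is itself the base of a smooth fiber bundle
whose total space is a connected Lie group $\Gamma$, and we may replace
$\Gamma$ by its universal cover. The composition $\Gamma\to M'$ is a
submersion and a fibration, so its homotopy fiber is a finite-dimensional
manifold $F'$.

The inclusion of a maximal compact subgroup $U\subset\Gamma$ is a homotopy
equivalence. We thus obtain a map $h\colon U\to M$ with homotopy fiber $F'$,
where $U$ is compact, connected and simply connected. The homotopy fiber $F$
of
\[
 f=\rho\circ h\colon U\longrightarrow S^{4k-1}
\]
lies in a fibration $F'\to F\to S^{4k-5}$. Its homology therefore vanishes in
large degrees. By the Wang sequence of $f$, it is also finite-dimensional in
each degree. So Lemma~\ref{lem:sphere} applies and shows that
$f^*\iota=h^*\beta$ is not decomposable. On the other hand,
\[
 h^*\beta=\pm\cP^1(h^*\alpha)
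\]
by Lemma~\ref{lem:power}, and this class is decomposable by
Lemma~\ref{lem:lie}. This contradiction proves Theorem~\ref{thm:top}.

\subsection{A fixed point set}
It remains to prove part~(3) of Theorem~\ref{thm:main}, for arbitrary
$p,q\geq2$. Let
\[
 S=\Sp(p-1)\times\Sp(q-2)\subset G
\]
act on the last $p-1$ rows of $x$ and the last $q-2$ rows of $y$. A point of
$M=M_{p,q}$ is fixed by $S$ if and only if these rows vanish. Hence
\[
 M^S=M_{1,2},
\]
and this manifold satisfies the hypotheses of Theorem~\ref{thm:top}.

Suppose that $M=N/L$ is a quotient of the action of a closed group
$\widehat G$ of isometries of a homogeneous Riemannian manifold $N$. We give$M$ the quotient metric, so that the projection $\kappa\colon N\to M$ is a
Riemannian submersion. Choose $z\in M^S$ and $n\in\kappa^{-1}(z)$. An element
of $\widehat G$ that fixes $z$ can be multiplied by an element of $L$ so that
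it fixes $n$. The compact isotropy group $\widehat G_n$ therefore induces the
same transformations of $M$ as $G_z$. In particular, it has a closed subgroup
$\widehat S$ which induces the same transformations as $S$.

Let $N'$ be the component through $n$ of the fixed point set of $\widehat S$
in $N$. It is a closed totally geodesic submanifold, and its tangent vectors
are the $\widehat S$-fixed tangent vectors of $N$ along $N'$. Every such
vector is the value of a Killing field of $N$, and by averaging we can make
this field $\widehat S$-invariant. The invariant Killing fields are tangent
to $N'$ and span all its tangent spaces. Thus $N'$ is homogeneous.

The map $\kappa$ sends $N'$ into $M^S$. Since $\kappa$ is equivariant, the
horizontal lift of a tangent vector of $M^S$ to a point of $N'$ is fixed by
$\widehat S$, and hence tangent to $N'$. It follows that
\[
 \kappa|_{N'}\colon N'\longrightarrow M_{1,2}
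\]
is a Riemannian submersion. As $N'$ is complete and $M_{1,2}$ is connected,
it is a fiber bundle by Hermann's theorem \cite{Her60}. This contradicts
Theorem~\ref{thm:top} and completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Let $p,q\geq2$. The Stiefel manifold $\{x^*x+y^*y=\frac12I\}$ is a quotient
of the Hermann action of
$(\Sp(p)\times\Sp(q))\times(\Sp(2)\times\Sp(k-2))$ on $\Sp(k)$. A section for
it is obtained from \eqref{eq:section} by interchanging $\cos u$ and
$\cos v$. The orbit space is again $\Delta$, and the table in
Section~\ref{sec:section} is unchanged. The slice representations at the two
acute vertices are also the same, namely $\HH^{p\times2}$ and
$\HH^{q\times2}$.

The difference lies at the right angle. There the slice is
$\HH^{p-1}\oplus\HH^{q-1}$ in both cases. For the Stiefel manifold, the two
factors $\Sp(1)$ of the isotropy group act on one summand each. For
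$M_{p,q}$, one factor acts on both summands and the other acts trivially.
These two representations have the same orbits. Thus the orbit space, the
multiplicities and the orbit decompositions of the slices do not decide
whether a nonnegatively curved polar manifold comes from a symmetric space.
\end{remark}

\begin{remark}
For $p=1$ and $q\geq2$, the matrix $x$ has rank at most one, and the argument
of Section~\ref{sec:section} shows that the orbit space reduces to the side
$u=0$ of $\Delta$. So $M_{1,q}$ has cohomogeneity one, with singular orbits
of codimensions $8$ and $4q-4$. It lies outside the range of the construction
of Grove and Ziller \cite{GZ00}, which requires codimension two, but it has
an invariant metric of nonnegative curvature by Section~\ref{sec:metric}. In
particular, $M_{1,2}$ is a nonnegatively curved $18$-manifold of
cohomogeneity one onto which no compact homogeneous space submerses. The last
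property is inherited by every closed manifold that fibers over $M_{1,2}$, so
it cannot be removed by taking products.
\end{remark}

\end{document}
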